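# The number of terms of a linear recurrence sequence with large $S$-part

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $(u_n)$ be a non-degenerate linear recurrence sequence of integers and $S$ a set of $s$ primes. Bugeaud and Evertse proved that the $S$-part of $u_n$ lies between $|u_n|^{\delta-\varepsilon}$ and $|u_n|^{\delta+\varepsilon}$ with finitely many exceptions, and they raised the problem of counting the exceptions. We show that there are $O(s)$ of them, whatever the primes, unless the sequence is of Lucas type, and at most $s(\log\log s)^{1/e+o(1)}$ in all cases. For simple sequences not of Lucas type the bound is $\kappa s+o(s)$, with $\kappa$ independent of $\varepsilon$. This is attained if $S$ may consist of pairwise coprime integers. One step uses the truncated Vojta inequality, recently proved by OpenAI. Without it we get the same bounds for the radical of the $S$-part, and $O(s^5)$ for the $S$-part itself.

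## 1. Introduction and results

Let $(u_n)_{n\ge0}$ be a sequence of integers with $u_n=a_1u_{n-1}+\dots+a_ku_{n-k}$ for $n\ge k$, where the $a_i$ are integers and $a_k\ne0$. If $\alpha_1,\dots,\alpha_t$ are the distinct characteristic roots, then
$$u_n=f_1(n)\alpha_1^n+\dots+f_t(n)\alpha_t^n$$
for polynomials $f_l$ with algebraic coefficients. We always assume that $t\ge2$, that no $f_l$ is zero, and that no quotient of two distinct roots is a root of unity. The sequence is *simple* if every $f_l$ is constant.

For a set $S=\{q_1,\dots,q_s\}$ of primes, the *$S$-part* $[m]_S$ of a non-zero integer $m$ is its largest divisor of the form $q_1^{r_1}\cdots q_s^{r_s}$. Put
$$\delta=-\frac{\sum_{p\in S}\log\max_l|\alpha_l|_p}{\log\max_l|\alpha_l|}.$$
Then $0\le\delta<1$, and only the primes dividing $a_k$ contribute to $\delta$. Extending a result of Mahler [7], Bugeaud and Evertse [3, Theorem 1.1] proved the following.

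**Theorem A.** *For every $\varepsilon>0$ and all sufficiently large $n$,*
$$|u_n|^{\delta-\varepsilon}\le[u_n]_S\le|u_n|^{\delta+\varepsilon}.\tag{1.1}$$

Their proof also gives $\log|u_n|\sim n\log\max_l|\alpha_l|$.

Let $E(S,\varepsilon)$ be the set of $n$ with $u_n\neq0$ for which (1.1) fails. Bugeaud and Evertse left open the problem of bounding its cardinality. Noubissie [9] has since counted the exceptions to the corresponding archimedean estimate. After the proof of Vojta's conjecture by OpenAI [10], Baccetti [1] obtained effective growth estimates at every place; see also He and Jian [5]. These make the threshold in Theorem A computable, but the threshold necessarily grows with the primes in $S$. Counts that are uniform in the primes are known in an extreme case. If the first $N$ terms are all composed of primes from $S$, then $N\ll s\log 2s$ by Shparlinski [12], and $N\ll s$ for binary sequences by Murty, Séguin and Stewart [8].

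Our results require some more notation. Let $M$ be the order of the torsion subgroup of $\langle\alpha_1,\dots,\alpha_t\rangle$, and let $\boldsymbol\beta=(\beta_1,\dots,\beta_r)$ be a basis of the free abelian group $\Gamma=\langle\alpha_1^M,\dots,\alpha_t^M\rangle$. For $0\le\rho<M$ we have
$$u_{Mn+\rho}=F_\rho(n,\boldsymbol\beta^n),\qquad F_\rho\in\overline{\mathbf Q}[T,X_1^{\pm1},\dots,X_r^{\pm1}].$$
A *Lucas factor* is a binomial $\mathbf X^{\mathbf c}-\xi$, with $\mathbf c\ne0$ and $\xi\neq0$, such that $\boldsymbol\beta^{\mathbf c}$ and $\xi$ are multiplicatively dependent. The sequence is *of Lucas type* if some $F_\rho$ is divisible by a Lucas factor. Thus $2^n-1$ and the Fibonacci sequence are of Lucas type, while $2^n-3$, $n2^n+1$ and the Tribonacci sequence are not.

**Theorem 1.1.** *Let $\varepsilon>0$ and let $S$ be any set of $s\ge1$ primes. If $(u_n)$ is not of Lucas type, then*
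$$|E(S,\varepsilon)|\le c_1s.$$
*In all cases, for every $\sigma>1/e$,*
$$|E(S,\varepsilon)|\le c_2\,s\,(\log\log16s)^{\sigma}.$$
*The constants depend only on $(u_n)$, $\varepsilon$ and $\sigma$.*

Matching lower bounds for sets of primes would require terms with very large prime factors, which we cannot produce. We can prove sharpness in a slightly wider setting. The definition of $[m]_S$ makes sense for any set $S$ of $s$ pairwise coprime integers greater than $1$. Let $N(s,\varepsilon)$ be the supremum, over all such sets whose elements are coprime to $a_k$, of the number of $n$ with $u_n\ne0$ and $[u_n]_S>|u_n|^\varepsilon$.

Call $m\geq1$ *admissible* if, for some $\eta>0$, there are infinitely many tuples $n_1<\dots<n_m$ such that $u_{n_1},\dots,u_{n_m}$ are non-zero and have a common divisor that is coprime to $a_k$ and exceeds $e^{\eta n_m}$. By Theorem A, $1$ is admissible. Let $\kappa$ be the supremum of the admissible integers.

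**Theorem 1.2.** *Assume that $(u_n)$ is not of Lucas type.*

*(i) We have $N(s,\varepsilon)\ll s$ for every $\varepsilon>0$, and $N(s,\varepsilon)\ge s$ for all small $\varepsilon$.*

*(ii) If $(u_n)$ is simple, then $\kappa$ is at most the sum over $\rho$ of the number of distinct irreducible factors of $F_\rho$. For every $\varepsilon>0$, both $N(s,\varepsilon)$ and $|E(S,\varepsilon)|$ are at most $\kappa s+o(s)$ as $s\to\infty$, uniformly in $S$. For all small $\varepsilon$ we have $N(s,\varepsilon)\ge\kappa s$.*

For example, $\kappa=1$ for $2^n-3$, for $2^n+3^n+5^n$ and for the Tribonacci sequence. For these sequences, $s$ primes produce at most $s+o(s)$ exceptions to (1.1).

The hypothesis of Theorem 1.2 cannot be dropped, and the exponent $1/e$ reappears.

**Theorem 1.3.** *Let $u_n=2^n-1$, $0<\varepsilon<1$ and $\sigma<1/e$. Then $N(s,\varepsilon)\ge s(\log\log s)^\sigma$ for infinitely many $s$.*

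The upper bounds above rely on the recent preprint [10], whose result we quote as Theorem 2.2. It serves only to discard high powers of primes. The next theorem does not depend on it.

**Theorem 1.4.** *Let $\varepsilon>0$ and let $S=\{q_1,\dots,q_s\}$ be a set of primes. The number of $n$ with $\gcd(u_n,q_1\cdots q_s)>|u_n|^\varepsilon$ satisfies all the upper bounds of Theorems 1.1 and 1.2. Moreover, $|E(S,\varepsilon)|\le c_3s^5$, where $c_3$ depends only on $(u_n)$ and $\varepsilon$.*

A classical determinant argument shows that a prime $p$ divides $O(X)$ of the terms with $n\le X\log p$. This alone would lose a factor $\log s$ in Theorem 1.1. The main new step, in Propositions 2.8 and 2.9, replaces $X$ by $X^{1-c}$ for all but a few $p$ of each size.

We do not claim that our constants are effective. It remains open whether $o(s)$ can be replaced by $O(1)$ in Theorem 1.2, and whether $|u_n|^\varepsilon$ can be replaced by a power of $n$ in Theorem A.

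## 2. Proof of Theorem 1.1

Let $K$ be a number field that contains the $\alpha_l$ and over which every $F_\rho$ splits into absolutely irreducible factors. Put $R=O_K[1/N_0]$. Here $N_0$ is a multiple of $a_k$, chosen so that the finitely many fixed non-zero elements of $K$ occurring below are units of $R$. It depends only on $(u_n)$. Implied constants never depend on $S$.

For each prime $p\nmid N_0$ we fix a prime ideal $\mathfrak p$ of $R$ above $p$. With $h$ the logarithmic Weil height, every non-zero $x\in R$ satisfies
$$\sum_{p\nmid N_0}\operatorname{ord}_{\mathfrak p}(x)\log p\le[K:\mathbf Q]\,h(x).\tag{2.1}$$
A *modulus* is a squarefree integer $q>1$ coprime to $N_0$. We say that $q$ *divides* $x\in R$ if $x\in\mathfrak p$ for all $p\mid q$. We write $\mathrm N(x)$ and $\mathrm N(x,y)$ for the norms of the ideals $xR$ and $xR+yR$, and $\operatorname{rad}(x)$ for the norm of the radical of $xR$.

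We need two results from the literature. The first is due to Schlickewei and Schmidt [11, Theorem 1].

**Theorem 2.1.** *Let $\chi_1,\dots,\chi_b:\mathbf Z^m\to K^*$ be homomorphisms, and let $\Phi_1,\dots,\Phi_b\in K[x_1,\dots,x_m]$ be non-zero and of degree at most $D$. Take a partition of $\{1,\dots,b\}$. Assume that $\mathbf a=0$ is the only vector for which $\chi_i(\mathbf a)$ depends only on the block containing $i$. Then the number of $\mathbf x\in\mathbf Z^m$ such that $\sum_i\Phi_i(\mathbf x)\chi_i(\mathbf x)$ vanishes on every block, but on no non-empty proper subset of a block, is bounded in terms of $m$, $b$, $D$ and $[K:\mathbf Q]$.*

The second is the case of rational points of the conjecture of Vojta [14], proved in [10].

**Theorem 2.2.** *Let $V$ be a smooth projective variety over $K$, $D$ a simple normal crossings divisor, $A$ an ample divisor and $\eta>0$. For all $P\in V(K)$ outside a proper Zariski closed subset,*
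$$h_{K_V+D}(P)\le N^{(1)}(D,P)+\eta h_A(P)+O(1).$$
*Here the heights are relative to $K$, and $N^{(1)}(D,P)$ is the sum of the logarithms of the norms of the prime ideals at which $P$ meets $D$ on a fixed model.*

We begin with a known application of Skolem's method, in the spirit of van der Poorten and Robba.

**Lemma 2.3.** *Let $\Gamma'\subset K^*$ be a finitely generated torsion-free group. If the $\gamma_l\in\Gamma'$ are distinct, the $Q_l\in K[T]$ are non-zero and $m=\sum(1+\deg Q_l)$, then $\sum Q_l(n)\gamma_l^n$ has $O_{K,\Gamma'}(m)$ integer zeros.*

*Proof.* Fix an odd prime $\ell$ and an embedding $K\subset\mathbf Q_\ell$ with $\Gamma'\subset\mathbf Z_\ell^*$. Write $\gamma_l^{\ell-1}=\exp(\ell\omega_l)$, with distinct $\omega_l\in\mathbf Z_\ell$. On a progression $n=n_0+(\ell-1)z$ the sum is a non-zero power series $\sum b_i(\ell z)^i/i!$, annihilated by $\prod_l(\ell^{-1}d/dz-\omega_l)^{1+\deg Q_l}$.

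So the $b_i$ satisfy a monic recurrence of order $m$ over $\mathbf Z_\ell$, and $|b_i|_\ell$ is maximal for some $i<m$. Since $i/2\le\operatorname{ord}_\ell(\ell^i/i!)\le i$, Strassmann's theorem gives fewer than $2m$ zeros on each progression. ∎

Up to the end of Proposition 2.9, we fix a divisor $F$ of some $F_\rho$ and write
$$v_n=F(n,\boldsymbol\beta^n)=\sum_{l=1}^tP_l(n)\gamma_l^n,\qquad k=\sum_l(1+\deg P_l),$$
with distinct $\gamma_l\in\Gamma$ and non-zero $P_l$. In this part, $t$ and $k$ refer to $(v_n)$. We may assume $k!\mid N_0$. We may also assume $k\ge2$, since otherwise $v_n$ is always a unit.

Let $\mathbf x(n)\in R^k$ be the column with entries $n^b\gamma_l^n$, for $0\le b\le\deg P_l$. Then $v_n=w\,\mathbf x(n)$ for a row $w$ that is non-zero modulo every $\mathfrak p$. Also $\mathbf x(n+1)=A\mathbf x(n)$, where $A\in\mathrm{GL}_k(R)$ is block diagonal with one block for each $l$.

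The next lemma is the classical determinant argument; compare [12].

**Lemma 2.4.** *There is a constant $J_0$ such that, if a modulus $q$ divides $v_n$ for $J_0$ integers $n$ in an interval of length $H$, then $\log q\ll H+1$.*

*Proof.* Call these integers $n_1,n_2,\dots$. For $J_0$ large, the vectors $\mathbf x(n_i-n_1)$ span $K^k$, by Lemma 2.3. So $k$ of them have a non-zero determinant, of height $O(H+1)$. For $p\mid q$, they are annihilated modulo $\mathfrak p$ by $wA^{n_1}$. Hence $q$ divides the determinant, and (2.1) applies. ∎

We also need to count, at a single scale, the exceptions to the gcd estimate of Bugeaud, Corvaja and Zannier [2].

**Lemma 2.5.** *Let $\gamma,\gamma'$ be multiplicatively independent units of $R$, and let $L>0$ and $Y\ge2$. Consider pairwise coprime moduli $q$ with $\log q\ge L$, each of which divides $\gamma^d-1$ and $\gamma'^d-1$ for some integer $d=d(q)\in[1,YL]$. Their number is $O_{\gamma,\gamma'}(Y^5)$.*

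*Proof.* By (2.1), each $d$ belongs to $O(Y)$ moduli. It remains to show that $O(Y^4)$ values of $d$ occur. Let $C$ be a large constant, $D=\lceil CY\rceil$ and $m=D^2$. We may assume $L\ge CD$, since otherwise $YL\ll Y^2$.

Put $\mathbf y(d)=((\gamma^i\gamma'^j)^d)_{0\le i,j<D}$. Let $d_1,\dots,d_{m-1}$ be values that occur in one interval of length $L/(CD)$, and set
$$\Delta=\det(\mathbf y(0),\mathbf y(d_1),\dots,\mathbf y(d_{m-1})).$$
Subtracting the first column from the others gives $\sum_p\operatorname{ord}_{\mathfrak p}(\Delta)\log p\ge(m-1)L$. On the other hand, $\Delta$ is a unit times
$$\det(\mathbf y(-d_1),\mathbf y(0),\mathbf y(d_2-d_1),\dots,\mathbf y(d_{m-1}-d_1)).$$
This determinant has height $\ll m\log m+DYL+mL/C\ll mL/C$, with constants independent of $C$. For $C$ large, (2.1) forces $\Delta=0$.

Thus $\mathbf y(0)$ cannot be completed to a basis by the vectors $\mathbf y(d)$ coming from this interval, so these vectors lie in a hyperplane. By Lemma 2.3 there are $O(Y^2)$ of them. Finally, $O(Y^2)$ such intervals cover $[1,YL]$. ∎

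We now transfer Theorem 2.1 to residue fields. Fix $m$, $D$ and a finite set of homomorphisms $\chi:\mathbf Z^m\to\Gamma$. Consider formal sums $\Phi=\sum_\chi\Phi_\chi\chi$, where the $\Phi_\chi$ are polynomials of degree at most $D$ over $K$ or over $R/\mathfrak p$. For $\mathbf a\in\mathbf Z^m$ and $\gamma\in\Gamma$, let $\Phi^{\mathbf a,\gamma}$ be the subsum over the $\chi$ with $\chi(\mathbf a)=\gamma$.

**Lemma 2.6.** *There is a constant $J$ with the following property. Given $J$ distinct points of $\mathbf Z^m$ in a cube of side $H$, there exist one of these points $\mathbf d$, a vector $\mathbf a\ne0$ and a non-zero $\Omega\in R$ with $h(\Omega)\ll H+1$, such that the following holds. If $\Omega\notin\mathfrak p$, then every $\Phi$ over $R/\mathfrak p$ that vanishes at the $J$ points satisfies $\Phi^{\mathbf a,\gamma}(\mathbf d)=0$ for all $\gamma$.*

*Proof.* The statement is invariant under translation, so we may assume that the cube contains $0$. Let $\mathcal V$ be the space of sums over $K$ that vanish at the $J$ points. We first find $\mathbf d$ and $\mathbf a\neq0$ that work for all members of $\mathcal V$. If $\mathcal V=0$, any choice will do.

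Otherwise, by avoiding finitely many proper subspaces, choose a non-zero $\Phi\in\mathcal V$ such that a subsum of $\Phi$ vanishes at one of the points only if it does so for all members of $\mathcal V$. At each point, split $\Phi$ into minimal vanishing subsums. If $J$ is large, Theorem 2.1 gives a point $\mathbf d$ and a vector $\mathbf a\ne0$ such that $\chi(\mathbf a)$ is constant on each of the subsums at $\mathbf d$. Then $\Phi^{\mathbf a,\gamma}(\mathbf d)=0$ for all $\gamma$, and the same holds throughout $\mathcal V$.

Hence each linear form $\Phi\mapsto\Phi^{\mathbf a,\gamma}(\mathbf d)$ is a $K$-linear combination of the $J$ evaluation forms. All these forms have coefficients in $R$ of height $O(H+1)$. Let $\Omega$ be a non-zero minor of maximal order of the matrix of evaluation forms. By Cramer's rule, the combinations can be taken with coefficients in $\Omega^{-1}R$. They can therefore be reduced modulo $\mathfrak p$. ∎

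Put $j=k^k$. The next lemma says that nearly the same pattern of $j$ zeros cannot occur often modulo $q$, unless some gap is repeated exactly.

**Lemma 2.7.** *There is a constant $J_1$ with the following property. Take $J_1$ disjoint tuples of integers $n_1<\dots<n_j$ in an interval of length $N$. Assume that, for all $i<i'$, the $J_1$ gaps $n_{i'}-n_i$ are distinct and lie in an interval of length $H$. If a modulus $q$ divides $v_n$ for every entry $n$ of every tuple, then $\log q\ll H+\log N$.*

*Proof.* For $I\subset\{1,\dots,j\}$ with $|I|\ge2$ and least element $i_0$, attach to each tuple the point $\mathbf d=(d_i)_{i\in I\setminus\{i_0\}}$, where $d_i=n_i-n_{i_0}$. These points are distinct and lie in a cube of side $H$. The minors of the matrix $(\mathbf x(d_i))_{i\in I}$ are sums $\Phi(\mathbf d)$ of the type above. Take $J$ valid in Lemma 2.6 for all $I$, and put $J_1=k+k2^jJ$.

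Let $\Omega$ be the product of the differences of all distinct entries and of the numbers given by Lemma 2.6 for all $I$ and all sets of $J$ tuples. Then $h(\Omega)\ll H+\log N$, so it is enough to show that $q$ divides $\Omega$. Suppose that $p\mid q$ and $\Omega\notin\mathfrak p$, and work over $R/\mathfrak p$.

The entries are distinct modulo $p$, so fewer than $k$ tuples contain a root of $P_1$. Discard these. For each remaining tuple, the vectors $\mathbf x(n_i)$ are non-zero and have rank less than $k$. Start with $I=\{1,\dots,j\}$, and replace $I$, as long as possible, by a subset of smaller rank with at least $|I|/k$ elements. We end with a set $I$ of some rank $m<k$ such that $|I|\ge2$ and
$$\text{every subset of $I$ with at least $|I|/k$ elements has rank $m$.}\tag{2.2}$$

Some $J$ tuples give the same $I$ and $m$. Lemma 2.6 selects one of them and a non-zero vector $\mathbf a=(a_i)$; we put $a_{i_0}=0$. Choose a homomorphism $\lambda:\Gamma\to\mathbf Z$ with distinct values at the $\gamma_l$. With an indeterminate $Z$, form the matrix
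$$\mathcal M=\big(d_i^{\,b}\,\gamma_l^{d_i}Z^{a_i\lambda(\gamma_l)}\big)_{(l,b),\ i\in I}.$$
A minor of order $m+1$ of $\mathcal M$ equals $\sum_\gamma\Phi^{\mathbf a,\gamma}(\mathbf d)Z^{\lambda(\gamma)}$, where $\Phi$ is the corresponding minor at $Z=1$. Since $\Phi$ vanishes at all $J$ points, Lemma 2.6 shows that $\mathcal M$ has rank at most $m$.

Suppose first that the $a_i$ take at least $k$ values. Choose $k$ columns with distinct $a_i$ and expand their determinant along the blocks of rows. By the rearrangement inequality, exactly one assignment of columns to blocks gives the highest power of $Z$. Its coefficient is a product of units and of Vandermonde determinants in the $d_i$, so it is non-zero. Thus $\mathcal M$ has rank $k$, a contradiction.

Otherwise, some value $a^*$ is taken at least $|I|/k$ times, and $a_i\ne a^*$ for some $i$. Divide the rows of block $l$ by $Z^{a^*\lambda(\gamma_l)}$. By (2.2), the columns with value $a^*$ span the column space. They are annihilated by $wA^{n_{i_0}}$, and hence so is column $i$. This means that
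$$\sum_lP_l(n_i)\gamma_l^{n_i}Z^{(a_i-a^*)\lambda(\gamma_l)}=0.$$
So $P_1(n_i)=0$, again a contradiction. ∎

We deduce a form of the Skolem–Mahler–Lech theorem modulo $q$.

**Proposition 2.8.** *Assume that $F$ has no Lucas factor. There are constants $c\in(0,1)$ and $Y_0$, and a finite list of pairs of multiplicatively independent units of $R$, with the following property. Let $q$ be a modulus, $L=\log q$ and $Y_0\le Y\le q^c$. Suppose that $q$ divides $v_n$ for at least $Y^{1-c}$ integers $n$ in an interval of length $YL$. Then some divisor $q'$ of $q$ with $\log q'\gg L$ divides $\gamma^d-1$ and $\gamma'^d-1$, for a pair $(\gamma,\gamma')$ in the list and an integer $d\in[1,YL]$.*

*Proof.* By taking $c$ small and $Y_0$ large, we can make $\log(YL)/L$ as small as we please.

*Step 1: a frequent gap.* Let $\mathcal Z$ be a set of at least $Y/C$ of the given integers, where $C\ge1$ and $Y/C^j$ is large. We claim that
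$$|\mathcal Z\cap(\mathcal Z-d)|\gg Y/C^j\quad\text{for some }d\in[1,YL].\tag{2.3}$$
Cut $\mathcal Z$ into tuples of $j$ consecutive elements. There are $\gg Y/C$ tuples, and at least half of them have diameter $O(CL)$. Let $H$ be a small constant multiple of $L$, and sort these tuples by the integers $\lfloor(n_i-n_1)/H\rfloor$. There are $O(C^{j-1})$ classes, so one class contains $\gg Y/C^j$ tuples.

In this class, take a maximal family in which corresponding gaps are pairwise distinct. By Lemma 2.7, applied with $2H$, it has fewer than $J_1$ members. Every tuple of the class shares a gap with one of them. This proves (2.3).

Put $D=kt^t$ and assume $cj^D\le1/2$. Applying (2.3) $D$ times, as in Szemerédi's cube lemma, gives $n_0$ and $d_1,\dots,d_D\in[1,YL]$ such that
$$q\text{ divides }v_{n_0+\sum_{i\in I}d_i}\quad\text{for every }I\subset\{1,\dots,D\}.\tag{2.4}$$
The primes dividing $d_1\cdots d_D$ contribute at most $L/2$ to $\log q$. Let $p$ be any other prime factor of $q$, and work over $R/\mathfrak p$.

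*Step 2: vanishing on a progression.* Each $d_i$ partitions $\{1,\dots,t\}$ according to the value of $\gamma_l^{d_i}$. Some $k$ of them, say $d_1,\dots,d_k$, give the same partition. For a block $B$, let $\theta_{B,i}$ be the common value of $\gamma_l^{d_i}$ on $B$, and put
$$Q_B(T)=\sum_{l\in B}\gamma_l^{n_0}P_l(n_0+T).$$
We claim that every $Q_B$ is zero.

Let $E_i$ act on tuples of polynomials by $(E_iQ)_B=\theta_{B,i}Q_B(T+d_i)$. By (2.4), the functional $Q'\mapsto\sum_BQ'_B(0)$ vanishes on $\prod_{i\in I}E_i\,Q$ for all $I\subset\{1,\dots,k\}$. Hence it vanishes on $\prod_{i\in I}(E_i-\theta_i)Q$ for any constants $\theta_i$.

Since $p>k$ and $p\nmid d_i$, the operator $E_i-\theta_{B,i}$ lowers the degree of component $B$ by exactly one, or kills it if it is constant. It preserves the degrees of the other components. If $Q\ne0$, fewer than $k$ such operators leave a single non-zero component, which is constant. The functional does not vanish on this tuple, and the claim follows.

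*Step 3: the pair.* Let $\Gamma'$ be generated by the quotients $\gamma_l/\gamma_{l'}$ within blocks, and put $d=d_1$. Then $\gamma^d\equiv1\pmod{\mathfrak p}$ for all $\gamma\in\Gamma'$. By Step 2 no block is a singleton, so $\Gamma'\ne1$. If $\Gamma'$ has rank at least $2$, we take two fixed independent elements of $\Gamma'$.

Otherwise $\Gamma'$ is generated by some $\gamma=\boldsymbol\beta^{\mathbf c}$. Grouping the terms of $F$ by blocks, write
$$F=\sum_{B,b}T^b\,\mathbf X^{\mathbf c_B}g_{B,b}(\mathbf X^{\mathbf c}),\qquad g_{B,b}\in K[Z^{\pm1}].$$
Step 2 gives $g_{B,b}(\gamma^{n_0})\equiv0$ for all $B,b$. Let $g=\prod(Z-\xi)$, with all $\xi\ne0$, generate the ideal of the $g_{B,b}$. By the choice of $N_0$, a Bézout identity for $g$ holds over $R$. So $\gamma^{n_0}\equiv\xi$ for a root $\xi$ of $g$, and therefore $\xi^d\equiv1$. Since $\mathbf X^{\mathbf c}-\xi$ divides $F$, the numbers $\gamma$ and $\xi$ are multiplicatively independent. We take this pair.

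The pair comes from a finite list, and $d$ is one of $D$ integers. The pigeonhole principle now gives $q'$. ∎

**Proposition 2.9.** *Assume that $F$ has no Lucas factor. Let $\eta>0$, let $\mathcal Q$ be a set of at most $s$ pairwise coprime moduli, and let $E$ be the set of $n\ge1$ with*
$$\sum_{q\in\mathcal Q,\ q\mid v_n}\log q\ge\eta n.$$
*Let $E_W$ consist of the $n\in E$ such that $n\ge W\log q$ for every $q\in\mathcal Q$ dividing $v_n$. Then $|E_W|\ll_\eta W^{-c^2/10}s$ for all $W\ge W_0(\eta)$. Moreover, $|E|\ll_\eta s$.*

*Proof.* The set $E$ is clearly finite. To each pair $(q,n)$ with $n\in E_W$ and $q\mid v_n$, attach the powers $L,X$ of $2$ with
$$L\le\log q<2L,\qquad XL\le n<2XL.$$
Then $X>W/2$ and $(\log q)/n\le2/X$. Put $Y=X^{c/10}$. Call $q$ *bad for $X$* if $X\ge e^{4L}$, or if $q$ divides at least $Y^{1-c}$ terms with indices in some interval of length $Y\log q$.

For given $X$ and $L$ there are $O(X^{1/2})$ bad moduli. Indeed, if $X\ge e^{4L}$, there are at most $e^{2L}$ moduli in all. Otherwise $Y\le q^c$, and Proposition 2.8 and Lemma 2.5 give $O(Y^5)$ bad moduli. As $n$ and $X$ determine $L$, the bad moduli account for $O(X^{1/2}|E_W|)$ pairs with a given $X$.

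A modulus that is not bad belongs to $O(XY^{-c})$ pairs with a given $X$. Hence
$$\eta|E_W|\le\sum_{(q,n)}\frac{\log q}n\ll\sum_{X>W/2}\big(X^{-1/2}|E_W|+X^{-c^2/10}s\big)\ll W^{-1/2}|E_W|+W^{-c^2/10}s.$$
This gives the first assertion. By Lemma 2.4, each $q$ divides $O(W)$ terms with $1\le n<W\log q$; this is trivial if $q$ is bounded. So $|E\setminus E_W|\ll Ws$, and we take $W=W_0(\eta)$. ∎

Lucas factors lead to a problem about divisors. We treat it by the tensor product argument familiar from hypercontractive inequalities.

**Lemma 2.10.** *Let $\eta>0$ and $\sigma>1/e$, and let $\mathcal D$ be a set of at most $s$ positive integers. The set $E$ of $m\geq1$ with $\sum_{d\in\mathcal D,\,d\mid m}\varphi(d)\ge\eta m$ has $O_{\eta,\sigma}(s(\log\log16s)^\sigma)$ elements.*

*Proof.* Fix $b\in(0,1/2]$ with $(1-b)^{1/b-1}\le\sigma$. We may assume that $N=|E|$ is large and at least $s$. Put $\theta=1/\log N$. For a prime $p$, let $C_p\ge1$ be the best constant in
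$$\sum_{0\le i'\le i}\frac{\varphi(p^{i'})}{p^i}f_i^{1-b+\theta}g_{i'}^{b+\theta}\le C_p\Big(\sum f_i\Big)^{1-b+\theta}\Big(\sum g_i\Big)^{b+\theta},\tag{2.5}$$
for finitely supported $f,g\ge0$. To estimate it, assume $\sum f_i=\sum g_i=1$.

First drop $\theta$ from the left side and put $x=1-f_0$. By Hölder's inequality, the terms with $i'=i$ contribute at most
$$\big(1-x+(1-1/p)^{1/(1-b)}x\big)^{1-b}=1-x/p+O(p^{-2}).$$
The terms with $i-i'=l\ge1$ contribute at most $p^{-l}x^{1-b}$. Since $\max_x(x^{1-b}-x)=b(1-b)^{1/b-1}$, we get $C_p\le1+b\sigma/p+O(p^{-2})$.

Next, write $\max_if_ig_i=1-y$. The terms with $i'=i$ contribute at most $(1-y)^\theta\le1-\theta y$. Both $f$ and $g$ have mass at least $1-y$ at one common index, so the other terms contribute at most $(y^{1-b}+y^b)/(p-1)\le4y^b/p$. Maximizing over $y$ gives $C_p\le1+O(p^{-1}(\theta p)^{-b})$ for $p>1/\theta$.

Together, these estimates give $\prod_pC_p\ll(\log\log N)^{b\sigma}$. Now apply (2.5) to the indicator functions of $E$ and $\mathcal D$, one prime at a time. This yields
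$$\eta N\le\sum_{m\in E}\ \sum_{d\in\mathcal D,\,d\mid m}\frac{\varphi(d)}m\ll N^{1-b+\theta}s^{b+\theta}(\log\log N)^{b\sigma}.$$
Since $(Ns)^\theta\le e^2$, we obtain $N\ll s(\log\log N)^\sigma$, and the lemma follows. ∎

The last lemma is a standard kind of consequence of Vojta's inequality. Its first half follows Silverman [13].

**Lemma 2.11.** *Let $\nu$ bound the number of irreducible factors of each $F_\rho$, counted with multiplicity. Then*
$$\sum_{p\nmid N_0}\max(0,\operatorname{ord}_p(u_n)-\nu)\log p=o(n).$$

*Proof.* Put $U=\mathbf A^1\times\mathbf G_m^r$ and $z_n=(n,\boldsymbol\beta^n)\in U(R)$. By Lemma 2.3, a proper closed subset of $U$ contains only finitely many $z_n$. It suffices to prove, for each irreducible factor $g$ of an $F_\rho$, that
$$\log\mathrm N(g(z_n))\le\log\operatorname{rad}(g(z_n))+o(n).\tag{2.6}$$
This is trivial if $g$ is a monomial times a polynomial in $T$. Otherwise $g'=X_i\,\partial g/\partial X_i$ is coprime to $g$ for some $i$, say $i=1$.

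Choose a smooth projective $V$ and a birational morphism $\pi:V\to(\mathbf P^1)^{r+1}$ such that $g'/g$ defines a morphism $V\to\mathbf P^1$, and such that
$$D_0=V\setminus\pi^{-1}(U),\qquad D_1=D_0\cup\pi^{-1}\{g=0\}$$
are simple normal crossings divisors. Put $B=\pi^*\{T=\infty\}$. For large $n$ we regard $z_n$ as a point of $V$. Its ample heights are $O(n)$, and $h_B(z_n)=O(\log n)$. Theorem 2.2 gives
$$h_{K_V+D_0+B}(z_n)\le o(n),\qquad h_{K_V+D_1+B}(z_n)\le\log\operatorname{rad}(g(z_n))+o(n).$$

The form $\omega=dT\wedge d\log X_1\wedge\dots\wedge d\log X_r$ is a section of $K_V+D_0+B$. It vanishes on every exceptional divisor meeting $\pi^{-1}(U)$. The ideal $(g,g')$ defines a divisor on $\pi^{-1}(U)$, and its components are exceptional because $g$ and $g'$ are coprime. Its closure is therefore bounded by a multiple of the zero divisor of this section. Hence $\log\mathrm N(g(z_n),g'(z_n))=o(n)$.

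Both $\omega$ and $(g'/g)\omega=dT\wedge d\log g\wedge d\log X_2\wedge\dots\wedge d\log X_r$ are sections of $K_V+D_1+B$. Therefore
$$\log\mathrm N(g(z_n))-\log\mathrm N(g(z_n),g'(z_n))\le[K:\mathbf Q]\,h\Big(\frac{g'(z_n)}{g(z_n)}\Big)\le h_{K_V+D_1+B}(z_n)+O(1).$$
This proves (2.6). ∎

*Proof of Theorem 1.1.* Let $S_0$ be the set of primes of $S$ that divide $N_0$, and put $S_1=S\setminus S_0$. There are finitely many possibilities for $S_0$, and $S$ and $S_0$ give the same $\delta$. Apply Theorem A to $S_0$ with $\varepsilon/2$. It shows that every $n\in E(S,\varepsilon)$ beyond a bound independent of $S$ satisfies
$$\log[u_n]_{S_1}>\tfrac\varepsilon2\log|u_n|\gg n.\tag{2.7}$$
After enlarging this bound, Lemma 2.11 gives
$$\sum_{p\in S_1,\ p\mid u_n}\log p\gg n.\tag{2.8}$$
If the sequence is not of Lucas type, Proposition 2.9, applied to each $F_\rho$, shows that (2.8) has $O(s)$ solutions.

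In general, write $F_\rho$ as a product of Lucas factors and of one factor $F$ that has no Lucas factor. If $Mn+\rho$ satisfies (2.8), then the primes of $S_1$ dividing the value of one of these factors have $\sum\log p\gg n$. For the factor $F$ this happens $O(s)$ times, by Proposition 2.9.

A Lucas factor takes the value $\gamma^n-\xi$, where $\gamma$ is not a root of unity and $\xi^b=\gamma^a$ for integers $a$ and $b\ge1$. If $p$ divides this value, then the order $d_p$ of $\gamma$ modulo $\mathfrak p$ divides $m=bn-a$. Applying (2.1) to the value at $\gamma$ of the $d$-th cyclotomic polynomial gives $\sum_{d_p=d}\log p\ll\varphi(d)$. So, for large $n$ and $\mathcal D=\{d_p:p\in S_1\}$, we have $\sum_{d\in\mathcal D,\,d\mid m}\varphi(d)\gg m$. Lemma 2.10 completes the proof. ∎

## 3. Proofs of Theorems 1.2 and 1.3

We use the gcd theorem of Levin [6, Theorem 1.2] in the following form. His statement concerns polynomials that do not both vanish at the origin. This can be arranged by an automorphism of the torus and multiplication by monomials.

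**Theorem 3.1.** *Let $f,g\in R[X_1^{\pm1},\dots,X_m^{\pm1}]$ be coprime over $K$, and let $\eta>0$. The points $\mathbf x\in(R^*)^m$ with $\log\mathrm N(f(\mathbf x),g(\mathbf x))>\eta\max_ih(x_i)$ lie in finitely many translates of proper algebraic subgroups of $\mathbf G_m^m$.*

For an irreducible $V\subset\mathbf G_m^r$ over $\overline{\mathbf Q}$, let $\mu(V)$ be the infimum of the $\theta$ for which the points with $\sum h(x_i)\le\theta$ are Zariski dense in $V$. If $[a]$ denotes the $a$-th power map, then $\mu([a]V)=a\mu(V)$ for $a\geq 1$. The next result is due to Zhang [15].

**Theorem 3.2.** *The number $\mu(V)$ is finite. It is zero only if $V$ is a translate of a subtorus by a torsion point.*

*Proof of Theorem 1.2.* We first bound $\kappa$ for a simple sequence. Suppose that an admissible integer exceeds the number of pairs $(\rho,g)$, where $g$ is an irreducible factor of $F_\rho$. By Theorem A, we may take the common divisors $\Delta$ coprime to $N_0$.

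For each $p\mid\Delta$ and each index of the tuple, some irreducible factor has $\mathfrak p$-adic order at least $\operatorname{ord}_p(\Delta)/\nu$ at that index. Two of the indices give the same pair $(\rho,g)$. Summing over $p$, we find a factor $g$ and infinitely many pairs $m<n$ with
$$g(\boldsymbol\beta^m)g(\boldsymbol\beta^n)\ne0,\qquad\log\mathrm N(g(\boldsymbol\beta^m),g(\boldsymbol\beta^n))\gg n.$$

Apply Theorem 3.1 to $g(\mathbf X)$ and $g(\mathbf X')$, in $2r$ variables. It shows that infinitely many of these pairs lie on a line
$$m=ai+a',\qquad n=bi+b'\qquad(i\to\infty).$$
Here $a\le b$, and $a\ge1$ because the norms are unbounded. A translate of a proper subgroup contains at most one point $\boldsymbol\beta^i$. So a second application of Theorem 3.1 shows that $g(\boldsymbol\beta^{a'}\mathbf X^a)$ and $g(\boldsymbol\beta^{b'}\mathbf X^b)$ have a common factor. Thus there is an irreducible hypersurface $V'$ such that $V=\{g=0\}$ satisfies
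$$V=\boldsymbol\beta^{a'}[a]V'=\boldsymbol\beta^{b'}[b]V'.$$

If $a=b$, then $b'>a'$ and $V$ is stable under $\boldsymbol\beta^{b'-a'}$. This is impossible, since the powers of that point are Zariski dense.

If $a<b$, choose $\mathbf y$ with $\mathbf y^{b-a}=\boldsymbol\beta^{b'-a'}$. Then $[a](\mathbf yV')=[b](\mathbf yV')$, so $\mu(\mathbf yV')=0$. By Theorem 3.2, $\mathbf yV'=\{\mathbf X^{\mathbf c}=\zeta\}$ with $\mathbf c$ primitive and $\zeta$ a root of unity. Hence $V=\{\mathbf X^{\mathbf c}=\xi\}$, where $\xi=\zeta^a(\boldsymbol\beta^{a'}\mathbf y^{-a})^{\mathbf c}$. A positive power of $\xi$ is a power of $\boldsymbol\beta^{\mathbf c}$, so $g$ is a Lucas factor up to a unit. This contradiction proves the bound for $\kappa$.

We turn to the upper bounds. Let $S$ be as in the definition of $N(s,\varepsilon)$. For $q\in S$, let $q^*$ be the product of the primes that divide $q$ but not $N_0$. By Theorem A and Lemma 2.11, uniformly in $S$,
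$$\log[u_n]_S\le\nu\sum_{q\in S,\ q^*\mid u_n}\log q^*+o(n).$$
So Proposition 2.9 applies with $\mathcal Q=\{q^*:q\in S\}\setminus\{1\}$ and gives $N(s,\varepsilon)\ll s$. More precisely, all but $O(W^{-c^2/10}s+1)$ of the indices to be counted satisfy
$$q\mid u_n\quad\text{and}\quad n<M(W\log q+1)\qquad\text{for some }q\in\mathcal Q.$$

Now let the sequence be simple. Since $\kappa+1$ is not admissible, any $\kappa+1$ such indices with the same $q$ lie in a finite set that depends on $W$ but not on $S$. Therefore
$$N(s,\varepsilon)\le\kappa s+O(W^{-c^2/10}s)+O_W(1).$$
As $W$ is arbitrary, this is $\kappa s+o(s)$. By (2.8), the same argument applies to $E(S,\varepsilon)$.

For the lower bounds, let $m$ be admissible with constant $\eta$, and let $\varepsilon<\eta/(4\log\max_l|\alpha_l|)$. Suppose that $q_1,\dots,q_{i-1}$ have been chosen. Take a tuple from the definition with $n_m$ very large; then $n_1$ is large too. Remove from its common divisor the primes dividing $q_1\cdots q_{i-1}$. By Theorem A, this leaves an integer $q_i>e^{\eta n_m/2}$. It produces $m$ new indices with $[u_n]_S>|u_n|^\varepsilon$. Hence $N(s,\varepsilon)\ge ms$. ∎

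*Proof of Theorem 1.3.* Let $y$ be large, let $m$ be the number of primes up to $y$, and put
$$\lambda=\sum_{p\le y}\frac1p,\qquad j=\Big\lfloor\frac{m-1}{e-1}\Big\rfloor,\qquad z=\frac j{m+j-1}.$$
Then $z\le1/e$ and $z\to1/e$ as $y\to\infty$. Let $\mathcal A_i$ be the set of products of $i$ primes up to $y$, with repetitions allowed. For $1\le i\le j$ we have $|\mathcal A_{i-1}|/|\mathcal A_i|=i/(m+i-1)\le z$.

Choose $n\in\mathcal A_j$ uniformly, and then a divisor $d$ of $n$ with probability $\varphi(d)/n$. A prime $p\le y$ divides $n/d$ with probability $z/p$. Two distinct primes $p,p'$ both divide $n/d$ with probability at most $z^2/(pp')$. So the number of distinct prime factors of $n/d$ has mean $z\lambda$ and variance at most $z\lambda$.

Put $l=\lfloor z\lambda-\lambda^{2/3}\rfloor$ and $\mathcal D=\bigcup_{i\le j-l}\mathcal A_i$. By Chebyshev's inequality, $d\in\mathcal D$ with probability $1-o(1)$. Hence all but $o(|\mathcal A_j|)$ elements $n$ of $\mathcal A_j$ satisfy
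$$\sum_{d\in\mathcal D,\ d\mid n}\varphi(d)=(1-o(1))n.\tag{3.1}$$

Let $q_d$ be the largest divisor of $2^d-1$ that is coprime to $2^{d'}-1$ for all $1\le d'<d$. The classical description of the prime factors of cyclotomic values gives $q_d\ge2^{\varphi(d)}/(4d)$. Let $S$ consist of the $q_d>1$ with $d\in\mathcal D$. These integers are odd and pairwise coprime, and (3.1) gives $[u_n]_S=u_n^{1-o(1)}$.

Finally, $s\le|\mathcal D|\le2e^{-l}|\mathcal A_j|$, where $e^l=(\log y)^{1/e-o(1)}$. Since $s\to\infty$ and $\log\log s\le\log y+O(1)$, the theorem follows. ∎

## 4. Proof of Theorem 1.4

Normalize the absolute values of $K$ so that the product formula holds and $H(\mathbf x)=\prod_v|\mathbf x|_v$ is the absolute height, where $|\mathbf x|_v=\max_l|x_l|_v$. We need a special case of the quantitative Subspace Theorem of Evertse and Ferretti [4, Theorem 3.1].

**Theorem 4.1.** *For each $v$ in a finite set of places of $K$, let $L_{1v},\dots,L_{tv}$ be distinct forms among $x_1,\dots,x_t,x_1+\dots+x_t$. Let $e_{lv}\le0$ be real numbers with sum at most $-t-\theta$, where $0<\theta\le1/2$. The non-zero $\mathbf x\in K^t$ with $\log H(\mathbf x)\ge C(t)/\theta$ and*
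$$|L_{lv}(\mathbf x)|_v\le|\mathbf x|_vH(\mathbf x)^{e_{lv}}\quad\text{for all }l,v$$
*lie in at most $C(t)\theta^{-4}$ proper subspaces, where $C(t)$ depends only on $t$.*

*Proof of Theorem 1.4.* If $n$ is large and $\gcd(u_n,q_1\cdots q_s)>|u_n|^\varepsilon$, then (2.8) holds directly. Our counts of the solutions of (2.8) did not use Theorem 2.2. This proves the first assertion.

For the second, let $C$ be a large constant, and take $n\in E(S,\varepsilon)$ with $n\ge Cs^2$. By (2.7), some $p\in S_1$ has $\operatorname{ord}_p(u_n)\log p\gg n/s$. We count the $n$ belonging to a fixed $p$.

Put $\mathbf x_n=(f_l(n)\alpha_l^n)_{l\le t}$ and $\lambda=\log H(\alpha_1,\dots,\alpha_t)>0$. Then $\log H(\mathbf x_n)=\lambda n+O(\log n)$. Let $\mathcal T$ be the set of places that are infinite or divide $N_0$. For $v\in\mathcal T$ put
$$b_{lv}=\lambda^{-1}\log\big(|\alpha_l|_v/\max_i|\alpha_i|_v\big).$$
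These numbers are non-positive and have sum $-t$.

Let $\theta$ be a small constant multiple of $1/s$. At $v\in\mathcal T$, take the coordinate forms with exponents $\min(0,b_{lv}+\theta/(t|\mathcal T|))$. At $\mathfrak p$, take $x_1+\dots+x_t,x_2,\dots,x_t$ with exponents $-2\theta,0,\dots,0$. The exponents have sum at most $-t-\theta$.

The factors $f_l(n)$ change each logarithm involved by $O(\log n)$, uniformly in $p$. For $C$ large this is negligible compared with $\theta n$, so $\mathbf x_n$ satisfies the hypotheses of Theorem 4.1. Thus the $\mathbf x_n$ lie in $O(s^4)$ proper subspaces. By Lemma 2.3, applied to each residue class modulo $M$, every proper subspace accounts for $O(1)$ indices. Summing over $p$ gives $|E(S,\varepsilon)|\ll s^5$. ∎

## References

[1] F. Baccetti, *The Skolem problem in arbitrary order and positivity for simple recurrences*, arXiv:2612.33319.

[2] Y. Bugeaud, P. Corvaja and U. Zannier, *An upper bound for the G.C.D. of $a^n-1$ and $b^n-1$*, Math. Z. 243 (2003), 79–84.

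[3] Y. Bugeaud and J.-H. Evertse, *$S$-parts of terms of integer linear recurrence sequences*, Mathematika 63 (2017), 840–851.

[4] J.-H. Evertse and R. G. Ferretti, *A further improvement of the Quantitative Subspace Theorem*, Ann. of Math. 177 (2013), 513–590.

[5] K. He and W. Jian, *Effective noncancellation and positivity for simple linear recurrences*, arXiv:2612.20630.

[6] A. Levin, *Greatest common divisors and Vojta's conjecture for blowups of algebraic tori*, Invent. Math. 215 (2019), 493–533.

[7] K. Mahler, *A remark on recursive sequences*, J. Math. Sci. Delhi 1 (1966), 12–17.

[8] M. R. Murty, F. Séguin and C. L. Stewart, *A lower bound for the two-variable Artin conjecture and prime divisors of recurrence sequences*, J. Number Theory 194 (2019), 8–29.

[9] A. Noubissie, *Quantitative growth of linear recurrences*, arXiv:2504.09519.

[10] OpenAI, *Vojta's conjecture and strong Bombieri–Lang*, preprint, 11 December 2026; and *Effective truncated Vojta inequality in bounded degree*, Lean formalization, 2026.

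[11] H. P. Schlickewei and W. M. Schmidt, *The number of solutions of polynomial-exponential equations*, Compositio Math. 120 (2000), 193–225.

[12] I. E. Shparlinski, *The number of different prime divisors of recurrence sequences*, Mat. Zametki 42 (1987), 494–507.

[13] J. H. Silverman, *Generalized greatest common divisors, divisibility sequences, and Vojta's conjecture for blowups*, Monatsh. Math. 145 (2005), 333–350.

[14] P. Vojta, *A more general abc conjecture*, Internat. Math. Res. Notices (1998), 1103–1116.

[15] S. Zhang, *Positive line bundles on arithmetic varieties*, J. Amer. Math. Soc. 8 (1995), 187–221.
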